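\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\numberwithin{equation}{section}

\def\Sg{\Sigma}
\def\cx{\mathcal{X}}
\def\cv{\mathcal{V}}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\sm{\setminus}
\def\eset{\emptyset}
\def\Int{\operatorname{Int}}

\title[Geometric limits of quasi-Fuchsian groups]{A short proof of Soma's theorem on geometric limits of quasi-Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Soma showed that the Kleinian manifold of a geometric limit of algebraically convergent quasi-Fuchsian groups is the complement of a crevasse in $\Sg\times[0,1]$. We give a short proof which needs neither model manifolds nor an infinite sequence of re-embeddings.
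\end{abstract}

\maketitle

The geometric limit of a sequence of Kleinian groups can be much larger than its algebraic limit. J{\o}rgensen and Marden \cite{jm} showed this for cyclic groups. For quasi-Fuchsian groups of a closed surface $\Sg$, Kerckhoff and Thurston \cite{kt} found limits whose quotient is $\Sg\times(0,1)$ minus a curve in one fibre. Brock \cite{br} found limits in which a subsurface is removed instead. In general there are infinitely many such defects, and they accumulate. Soma \cite{so} described the general case, and this paper gives a new proof of his description.

Fix a closed orientable hyperbolic surface $\Sg$, and put $\Pi=\pi_1(\Sg)$ and $I=[0,1]$. A \emph{g-loop} is a simple closed geodesic, and a \emph{g-subsurface} is a compact subsurface bounded by g-loops. An \emph{open g-subsurface} is a union of components of the complement of a (possibly empty) family of disjoint g-loops. To a closed set $\cx\subset\Sg\times I$ and a height $y$ we attach the following subsets of $\Sg$.
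\begin{itemize}
\item $X_y$ is the slice of $\cx$ at height $y$.
\item $\Lambda_y^+$ and $\Lambda_y^-$ are the slices at height $y$ of the closures of $\cx\cap(\Sg\times(y,1])$ and $\cx\cap(\Sg\times[0,y))$. They are defined for $y<1$ and $y>0$ respectively.
\item $Z_y^\pm$ is the maximal open g-subsurface in $X_y\sm\Lambda_y^\pm$.
\item $\lambda_y^\pm$ is the union of the g-loops in $X_y\sm Z_y^\pm$ which have, on at least one side, an open collar missing $\Lambda_y^\pm$.
\end{itemize}

\begin{mtheorem}[{\cite[Theorem A]{so}}]\label{main}
Suppose that quasi-Fuchsian representations $\rho_n:\Pi\to\mathrm{PSL}_2(\mathbf C)$ converge algebraically and that their images converge geometrically to a Kleinian group $G$. Then $(\mathbf H^3\cup\Omega(G))/G$ is homeomorphic to $L=(\Sg\times I)\sm\cx$ for a closed set $\cx$ with the following properties.
\begin{enumerate}[\rm (i)]
\item $L$ is connected and contains $\Sg\times\{1/2\}$.
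\item Each $X_y$ is a disjoint union of a g-subsurface and g-loops. No component of $Z_y^\pm$ is an open pair of pants.
\item Let $y<z$, and let $l\subset\lambda_y^+$ and $l'\subset\lambda_z^-$ be g-loops. If $l\times\{y\}$ and $l'\times\{z\}$ bound a singular annulus with interior in $L$, then $l=l'$ and $l\times[y,z]\subset\cx$.
\end{enumerate}
\end{mtheorem}

Soma calls such a set $\cx$ a \emph{crevasse}. His converse \cite[Theorem B]{so}, that every crevasse occurs, is a separate construction and is not treated here.

We know of two earlier approaches. Soma's proof cuts the limit into blocks by means of pseudo-pleated surfaces. It then re-embeds larger and larger finite unions of blocks by twisting along slits, and shows that the twists stabilize. Finally it obtains (iii) from a study of accumulation in $\cx$. Ohshika and Soma \cite{os} simplified parts of the argument, and reached stronger metric conclusions, by using the bi-Lipschitz model theorem of Minsky and Brock--Canary--Minsky \cite{mi,bcm}. They too need the twisting argument.

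Our proof has three steps.
\begin{enumerate}[(1)]
\item We remove the short geodesics from the approximating manifolds and cut what remains into blocks by a greedy rule (Lemma \ref{link}). The rule excludes accidental parabolics from the cutting surfaces. Their least area representatives therefore have bounded area, and they converge.
\item The limit is embedded by gluing local solutions over the interval $I$ (Proposition \ref{section}). Only homotopy classes of maps of surfaces occur in this step.
\item Because of the same rule, an annulus $l\times J\subset L$ meets only finitely many blocks. Conditions (ii) and (iii) can then be read off from single blocks.
\end{enumerate}
No result of \cite{so} or \cite{os} is used, nor the curve complex, tameness, the covering theorem or the drilling theorem. The main input not present in \cite{so} is Otal's theorem that short geodesics are unlinked.

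Several ideas are borrowed. Blocks, the combination of pleated and least area surfaces, and the correction of embeddings by mapping classes with an induction on complexity all come from \cite{so}. Curves are stretched into annuli as in Minsky's model \cite{mi}, and Bowditch \cite{bow} studies level surfaces in the complement of Otal's link. The metric in Lemma \ref{area} is due to Kerckhoff (see \cite{ag}), and the area estimate there is Thurston's straightening argument. Lemma \ref{ends} adapts arguments in \cite[\S1.4]{so2} and \cite[\S6]{bs}.

Section \ref{S1} lists the results we quote. Section \ref{S2} is purely topological. Section \ref{S3} decomposes the limit into blocks, and Section \ref{S4} proves Theorem \ref{main}.

\section{Preliminaries}\label{S1}

Unless otherwise stated, a \emph{surface} is compact, connected and orientable, with $\chi<0$. A \emph{curve} in it is a simple loop which is neither contractible nor peripheral, taken up to isotopy. Two curves \emph{cross} if they cannot be made disjoint. A \emph{multicurve} is a possibly empty set of pairwise non-crossing curves.

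A map from a surface $H$ to $\Sg$ is \emph{level} if it is homotopic to a $\pi_1$-injective embedding. It then determines an open g-subsurface. We use the same word for maps into a manifold homotopy equivalent to $\Sg$. For level $H$,
\begin{equation}\label{maln}
\pi_1(H)\cap g\pi_1(H)g^{-1}\ \text{is trivial or cyclic for all}\ g\in\Pi\sm\pi_1(H).
\end{equation}
In particular, $\pi_1(H)$ has finite index in no larger subgroup of $\Pi$.

We fix a non-principal ultrafilter on $\mathbf N$. ``Almost all $n$'' means all $n$ in some member of it, and limits are taken along it.

\subsection{Quoted results}

\begin{enumerate}[\bf (Q1)]
\item (Otal \cite{ot}.) In a quasi-Fuchsian manifold $\Sg\times\mathbf R$, any finite set of primitive closed geodesics shorter than a constant depending only on $\Sg$ is isotopic to a set of simple loops lying in distinct fibres.

\item (Freedman--Hass--Scott \cite[\S\S5--7]{fhs}.) Let $Q$ be a compact orientable irreducible Riemannian $3$-manifold with convex boundary. Let $T$ be a possibly empty union of boundary tori across which the metric doubles smoothly. Every embedded incompressible surface $(F,\partial F)\subset(Q,T)$ is homotopic, as a map of pairs, to a map of least area. Such a map is an embedding or double covers a one-sided embedded surface. Disjoint non-parallel surfaces have disjoint least area representatives.

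\item (Waldhausen \cite[\S\S3, 5]{wa}.) In the setting of (Q2), two systems of disjoint, pairwise non-parallel incompressible surfaces are ambient isotopic if they are homotopic component by component. Also, an incompressible surface in a product $W\times I$ whose boundary lies in $(W\times\{0\})\cup(\partial W\times I)$ is parallel to a subsurface of that set.

\item (Thurston \cite{th}.) Every point of the convex core of a quasi-Fuchsian manifold $N$ is within a uniform distance of the image of a pleated homotopy equivalence $\Sg\to N$; see \cite[Lemma 4.5]{mo}. We also use two basic facts from \cite[Chapter 5]{ceg}. Pointed $\pi_1$-injective pleated maps of bounded area, with injectivity radii bounded below at the base points, subconverge. A $\pi_1$-injective map of a punctured surface with parabolic peripheral loops is homotopic to a pleated map of finite area, which can be chosen to realize any given loxodromic curve as a geodesic.

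\item (Kerckhoff--Thurston \cite[Corollary 2.2]{kt}.) In the setting of Theorem \ref{main}, the convex hulls of the limit sets of $\rho_n(\Pi)$ converge to that of $G$.
\end{enumerate}

We apply (Q2) only to level surfaces, for which \eqref{maln} excludes the double cover. We also use the monotonicity formula for minimal surfaces and Schoen's curvature bound for stable two-sided ones \cite{sc,cm}.

\subsection{The limit manifold}

Put $N_n=\mathbf H^3/\rho_n(\Pi)$, $M=\mathbf H^3/G$ and $M^\natural=(\mathbf H^3\cup\Omega(G))/G$. Geometric convergence gives embeddings $\vp_n$ into $N_n$ of compact sets exhausting $M$, under which the metrics converge smoothly. The algebraic limit gives a smooth map $f:\Sg\to M$ such that $\vp_n\circ f$ is a homotopy equivalence for large $n$. A map $h$ of a surface into $M$ is called \emph{level} if $\vp_n\circ h$ is level for almost all $n$. Such a map is $\pi_1$-injective.

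Fix a small Margulis constant $\ve$. We require that distinct components of $\ve$-thin parts be more than $2$ apart, and that $f(\Sg)$ be at distance more than $3$ from the thin part of $M$. A point is \emph{thick} if it is not interior to the $\ve$-thin part. Let $M_0$ be $M$ minus its open cusps, and let $q:M\to M_0$ be the retraction along cusp rays.

Let $C_n$ and $C$ be the closed $1$-neighbourhoods of the convex cores of $N_n$ and $M$. By (Q5) and convexity, $\partial C_n$ converges to $\partial C$ in the $C^1$ sense on compact sets, and the boundary of the convex core of $M$ has area at most $4\pi|\chi(\Sg)|$. That boundary is thus a finite union of hyperbolic surfaces of finite area, and the usual description of geometrically finite ends applies \cite{em,ma}. Namely, if $\ve$ is small enough, then $S_0=\partial C\cap M_0$ is a finite union of surfaces and
\begin{equation}\label{core}
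\overline{M_0\sm C}\cong S_0\times[0,\infty),\qquad M^\natural\cong C\cap\Int M_0 .
\end{equation}
Each component of $S_0$ is level, since $\vp_n$ carries it close to a subsurface of $\partial C_n$ with essential boundary.

Let $d$ be the path pseudometric on $M_0$ in which length inside Margulis tubes is not counted. The tubes are compact, locally finite and uniformly separated, so $d$-bounded sets are relatively compact. The bounded diameter lemma takes the following form.

\begin{lemma}\label{diam}
Let $h:Y\to M$ be a $\pi_1$-injective pleated map of area at most $2\pi|\chi(\Sg)|$, and let $0<\eta<\ve$. Remove from $Y$ the open $\eta$-thin components which $h$ maps into cusps, and let $H$ be a remaining component. Then $q\circ h$ maps $(H,\partial H)$ to $(M_0,\partial M_0)$, and the $d$-diameter of the image is bounded in terms of $\eta$, $\ve$ and $\Sg$.
\end{lemma}

\begin{proof}
By the area bound, any two points of $H$ are joined in $H$ by a path whose $\eta$-thick part has bounded length. Its thin parts map into Margulis tubes. Since $\pi_1(H)$ is non-abelian, $h(H)$ meets $M_0$. So $h(H)$ enters the cusps only to a bounded depth, and there $q$ is uniformly Lipschitz.
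\end{proof}

\section{Block complexes and their projections}\label{S2}

A \emph{block} is a product $B=W_B\times I$, where $W_B$ is a surface, together with multicurves $\alpha_B,\beta_B$ in $W_B$ such that
\begin{equation}\label{cross}
\text{every curve of $\alpha_B$ crosses every curve of $\beta_B$.}
\end{equation}
The \emph{annuli} of $B$ are the components of $\partial W_B\times I$ and of regular neighbourhoods in $\partial B$ of $\alpha_B\times\{0\}$ and $\beta_B\times\{1\}$. The closures of the remaining pieces of $W_B\times\{0\}$ and $W_B\times\{1\}$ are its \emph{bottom} and \emph{top faces}.

A \emph{block complex} is a connected $3$-manifold $E$ made from a finite or countable, linearly ordered set of blocks by gluing faces in pairs. Each gluing identifies a top face of a block $B$ with a bottom face of a block $B'>B$. Each unglued face is labelled either \emph{peripheral} or \emph{missing}. Glued and peripheral faces are \emph{retained}. We write $E^\circ$ for $E$ minus all annuli and missing faces.

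A face glued between $B$ and $B'$ \emph{passes} the blocks strictly between $B$ and $B'$ in the order. A peripheral top (resp.\ bottom) face of $B$ passes all blocks greater (resp.\ less) than $B$.

A \emph{projection} $p$ on a set of blocks assigns to each of them a homotopy class of level maps $W_B\to\Sg$. Write $p(B)$ and $p(F)$ for the open g-subsurfaces determined by a block and by a face. We require that the classes agree on common faces, and that $p(F)\cap p(B)=\eset$ whenever $F$ passes $B$ and both sets are defined.

\subsection{Embedding a block complex}

Choose disjoint intervals $[s_B,t_B]\subset(0,1)$ of positive length, arranged in the order of the blocks, and put $J_B=(s_B,t_B)$. For a face $F$ glued between $B<B'$ put $J_F=[t_B,s_{B'}]$. For a peripheral top or bottom face $F$ of $B$ put $J_F=[t_B,1]$ or $[0,s_B]$ respectively. Thus $F$ passes $B$ exactly when $J_B\subset J_F$.

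Let $V_y$ be the disjoint union of the $W_B$ with $y\in J_B$ and the retained faces $F$ with $y\in J_F$. Given two components of $V_y$, either one passes a block containing the other, or they are faces on the same side of one block. So a projection defined on all blocks containing them sends them to disjoint open g-subsurfaces.

\begin{prop}\label{section}
If every finite set of blocks of $E$ has a projection, then so does the set of all blocks.
\end{prop}

\begin{proof}
Enumerate the blocks, and let $p_n$ be a projection on the first $n$. By the preceding remark, $V_y$ has at most $|\chi(\Sg)|$ components, and for large $n$ the projection $p_n$ gives a homotopy class of $\pi_1$-injective embeddings $V_y\to\Sg$. Up to homeomorphisms of $\Sg$ there are only finitely many such classes. Call a class \emph{correct} if, for almost all $n$, it differs from $p_n|V_y$ by a homeomorphism of $\Sg$. Then the correct classes form exactly one orbit of $\mathrm{Homeo}(\Sg)$.

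For $z$ close to $y$ there is a natural inclusion $V_y\subset V_z$, since each component of $V_y$ either persists or is a face of the block $B$ with $z\in J_B$. Correct classes restrict to correct classes. A \emph{section} over an interval $J$ is a family $(e_y)_{y\in J}$ of correct classes such that, for each $y$, we have $e_z|V_y=e_y$ for all $z\in J$ close to $y$. A section over $I$ is independent of the height on each $W_B$ and each face, so it is the projection we want.

Call $y$ \emph{bad} if no neighbourhood of $y$ in $I$ carries a section. The bad points form a closed set. An interval without bad points carries a section. Indeed, divide it into a locally finite chain of closed intervals carrying sections, and compose these successively with homeomorphisms of $\Sg$ so that they agree at common endpoints. It remains to show that no point is bad.

Let $\kappa(y)$ be the number of pants plus the number of interior curves in a pants decomposition of $V_y$. This is bounded. If $V_y\subset V_z$, then $\kappa(y)\le\kappa(z)$, with equality only when the inclusion is a homotopy equivalence. Suppose that bad points exist, and take one, $y$, with $\kappa(y)$ largest. Choose a correct class $e$ on $V_y$, and an interval neighbourhood $J$ of $y$ on which the inclusions $V_y\subset V_z$ are defined.

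For bad $z\in J$ the inclusion $V_y\subset V_z$ is a homotopy equivalence, and we let $e_z$ be the unique correct class extending $e$. On each component of the rest of $J$, take a section. Its restriction to $V_y$ is locally constant, hence constant, so after composing with a homeomorphism we may assume that it is $e$. Now $e_z|V_y=e$ for all $z\in J$. At a bad point $z$ a class on $V_z$ is determined by its restriction to $V_y$, so the condition for a section holds there too. Thus $y$ is not bad, a contradiction.
\end{proof}

Given a projection $p$ on all blocks, the \emph{cell} of a block or retained face $b$ is the subset $p(b)\times J_b$ of $\Sg\times I$. Distinct cells are disjoint.

\begin{lemma}\label{cells}
The union $L$ of the cells is open in $\Sg\times I$ and homeomorphic to $E^\circ$. Each slice $L_y$ is an open g-subsurface.
\end{lemma}

\begin{proof}
The cell of a block is open. The cell of a face $F$ has an open neighbourhood $p(F)\times J$ covered by it and the cells of the blocks containing $F$. So $L$ is open. The slice $L_y$ is the finite disjoint union of the $p(b)$ with $y\in J_b$.

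Removing a closed annulus from the boundary of a $3$-manifold has the same effect as removing its core. Hence the cell of $B$, together with the copies of its retained faces at heights $s_B$ and $t_B$, is homeomorphic to $B\cap E^\circ$, in the homotopy class given by $p$. The cells of the faces are collars. Through them these pieces are glued by maps homotopic, and therefore isotopic, to the gluing maps of $E^\circ$.
\end{proof}

\subsection{Decomposing a link complement}

In this subsection $Q$ is $\Sg\times I$ minus open tubular neighbourhoods of finitely many pairwise non-homotopic curves lying in distinct interior fibres. A \emph{block decomposition} of $Q$ is a block complex structure such that the annuli make up the boundary tori, the only unglued faces are the peripheral bottom face $\Sg\times\{0\}$ and top face $\Sg\times\{1\}$, and the natural map $Q\to\Sg$ is a projection. A closed face can pass no block, so the two peripheral faces belong to the first and last blocks.

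\begin{lemma}\label{link}
$Q$ has a block decomposition such that
\begin{enumerate}[\rm (a)]
\item the glued faces have non-empty boundary and determine pairwise distinct open g-subsurfaces;
\item no curve in a glued face is homotopic in $Q$ into a boundary torus.
\end{enumerate}
\end{lemma}

\begin{proof}
List the curves from lowest to highest. We build multicurves $A_0=\eset,A_1,\dots$, using the curves up as we go. An unused curve is \emph{ready} if all earlier curves crossing it have been used. Ready curves do not cross one another, and the first unused curve is ready.

At stage $j$, attach to each ready curve the set of members of $A_j$ which it crosses. Let $\alpha_j$ be minimal under inclusion among these sets, and let $\beta_j$ consist of all ready curves whose set is $\alpha_j$. Put
\[
A_{j+1}=(A_j\sm\alpha_j)\cup\beta_j
\]
and declare the curves of $\beta_j$ used. When no unused curve is left, at stage $m$ say, finish with $\alpha_m=A_m$ and $\beta_m=A_{m+1}=\eset$.

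Each pair $\alpha_j,\beta_j$ satisfies \eqref{cross}, and $\beta_j\ne\eset$ for $j<m$. Moreover $\alpha_j\neq\eset$ for $0<j<m$. To see this, let $c$ be ready at stage $j$. If $c$ was not ready at stage $j-1$, then it crosses a member of $\beta_{j-1}$. If it was, then by minimality it crosses a member of $A_{j-1}\sm\alpha_{j-1}$.

Each curve $c$ belongs to $A_j$ for $j$ in an interval $[j_c,k_c]$. Crossing curves have disjoint intervals, in the order of the list. So we may identify $Q$ with $\Sg\times[0,m+1]$ minus thin neighbourhoods of the annuli $c\times[j_c-\frac13,k_c+\frac13]$. Let $W_j$ be the component of $\Sg$ cut along $A_j\cap A_{j+1}$ which contains $\alpha_j\cup\beta_j$; for $j=0,m$ this is $\Sg$. The part of $Q$ between heights $j$ and $j+1$ consists of a block $W_j\times I$ with multicurves $\alpha_j,\beta_j$, and of products over the other components. Absorb each chain of such products into the block below it, and order the blocks by $j$. A face passing the $j$th block is one of those other components, so we have a block decomposition.

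A glued top face of the $j$th block has a boundary curve in $\beta_j$, and none that is used later. So its subsurface determines $j$, which gives (a).

For (b), suppose that a curve in a face at height $j$, where $1\le j\le m$, is homotopic in $Q$ into the torus of $c$. Then this curve is $c$, and $c\notin A_j$. By transversality, the homotopy contains an essential loop at each intermediate height. Hence $c$ crosses no member of $A_i$, for every $i$ from $j$ to the interval of $c$. But if $j<j_c$ then $c$ crosses a member of $\alpha_{j_c-1}\subset A_{j_c-1}$, and if $j>k_c$ then it crosses a member of $\beta_{k_c}\subset A_{k_c+1}$. This is a contradiction.
\end{proof}

\begin{lemma}\label{cut}
Let $B$ be a block in a block decomposition of $Q$. Let $h:H\to B$ be a level map sending $\partial H$ into the annuli.
\begin{enumerate}[\rm (a)]
\item $h$ is homotopic, as a map of pairs, to a proper embedding.
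\item If $h$ is a proper embedding missing the faces, then cutting $B$ along it gives another block decomposition of $Q$.
\item Disjoint embeddings as in {\rm (b)} fall into a number of parallelism classes bounded in terms of $\Sg$. If $\alpha_B=\beta_B=\eset$, they are all parallel to the faces.
\end{enumerate}
\end{lemma}

\begin{proof}
The subsurface of $\Sg$ determined by $h$ lies in $W_B$ and is bounded by loops of $\alpha_B\cup\beta_B\cup\partial W_B$. These loops do not cross, so by \eqref{cross} one of the two multicurves, say $\beta_B$, contributes none. Hence $h$ is homotopic to a homeomorphism onto a component $H'$ of $W_B\times\{0\}$ cut along part of $\alpha_B$. By \eqref{maln} the homotopy can be taken in $B$. It can be taken to be one of pairs, because the annuli carry pairwise non-conjugate maximal cyclic subgroups of $\pi_1(B)$. This proves (a).

If $h$ is an embedding, then by (Q3) it is parallel to $H'$. There are boundedly many choices of $H'$, and two disjoint surfaces parallel to the same one are parallel to each other. This proves (c).

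The embedding cuts $B$ into a block $B_1=H'\times I$ with $\beta_{B_1}=\eset$, and a block $B_2\cong W_B\times I$ with $\alpha_{B_2}\subset\alpha_B$ and $\beta_{B_2}=\beta_B$. Replace $B$ by $B_1<B_2$ in the order. Faces that passed $B$ are disjoint in $\Sg$ from both. The only other faces passing a new block are the bottom faces of $B$ outside $H'$. They pass $B_1$ and are disjoint from it. This proves (b).
\end{proof}

\section{Cutting the geometric limit into blocks}\label{S3}

Each cusp of $M$ is a limit of Margulis tubes of $N_n$ whose core lengths tend to $0$. Let $T_n$ be the union of the $\ve$-tubes of $N_n$ with core shorter than $\ve_n$. Here $\ve_n\to0$ so slowly that the tubes approximating any given cusp eventually belong to $T_n$. Then $\partial T_n$ converges smoothly to $\partial M_0$ on compact sets, and the radii of the tubes in $T_n$ tend uniformly to infinity. We adjust $\vp_n$ slightly so that it matches $\partial M_0$ with $\partial T_n$, together with their normal coordinates.

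Choose a compact smooth convex neighbourhood $\bar N_n\cong\Sg\times I$ of the convex core, whose interior contains the image of $\vp_n$ and the $2$-neighbourhood of the thin part. Put $Q_n=\bar N_n\sm\Int T_n$. By (Q1), for large $n$ this is a link complement of the kind just studied.

\subsection{Least area surfaces}

\begin{lemma}\label{area}
Let $n$ be large, and let $Q$ be $\bar N_n$ minus the interiors of some components of $T_n$. Let $F\subset Q$ be a level surface with non-empty boundary on the tori. If no curve in $F$ is homotopic in $Q$ into a torus, then $F$ is homotopic, as a map of pairs, to a map whose area is bounded in terms of $\Sg$.
\end{lemma}

\begin{proof}
Each removed tube has the metric $dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,dz^2$. Replace $\sinh$ and $\cosh$ by fixed positive functions on $\mathbf R$, with positive first and second derivatives, which agree with them for $r\ge1$ and are multiples of $e^r$ near $-\infty$. This turns the tubes into cusps. We obtain a manifold $\hat Q\supset Q$ with convex boundary and curvature at most a universal constant $-c<0$. Call the distance from $Q$ the \emph{depth}.

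Push $\partial F$ to depth $2$. Triangulate $F$ with one vertex on each boundary circle and no others, straighten the edges, and fill in the triangles by geodesic cones. By Gauss--Bonnet each triangle has area at most $\pi/c$. So the new map $h$ has area at most a constant $A_0$. By convexity, $h(\partial F)$ stays at depth at least $2$.

By the coarea formula, there is a regular value $s\in(0,1)$ such that the loops of $F$ mapped to depth $s$ have total image length at most $A_0$. By hypothesis, each of these loops cuts off a disc or a boundary collar of $F$. Remove the maximal such discs and collars. What remains carries the non-abelian group $\pi_1(F)$, so it maps to depth at most $s$. In particular, a collar of every boundary circle has been removed.

The cusps lift to disjoint horoballs, and a non-trivial deck transformation preserves at most one of them. So each collar is homotopic rel boundary into depth at least $s$, and may be discarded. Replace the discs by discs in the flat tori at depth $s$, of total area at most $A_0^2$. The homotopy class is unchanged, as $\hat Q$ is aspherical. Finally, retract to $Q$; this is uniformly Lipschitz up to depth $1$.
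\end{proof}

Write the metric near $\partial T_n$ as $dt^2+h_t$, where $t$ is the signed distance. Fix a smooth non-decreasing function $\psi$ with $\psi=0$ near $0$ and $\psi(t)=t$ for $|t|\geq\frac12$. Let $g_n$ be the metric obtained by replacing $h_t$ with $h_{\psi(t)}$. It is a product near $\partial T_n$, is uniformly bi-Lipschitz to the hyperbolic metric, and has uniformly bounded geometry near thick points.

A \emph{weight} is a smooth function $u:M\to(0,1]$ which equals $1$ outside a compact set $U$ and is independent of the normal coordinate near $\partial M_0$. We transport it by $\vp_n$ and consider the metrics $ug_n$, which converge smoothly on compact sets. Distances will still be hyperbolic.

Consider compact $ug_n$-minimal surfaces which are closed, or lie in $Q_n$ with free boundary on $\partial T_n$. Monotonicity, applied in the double near the boundary, gives a constant $a>0$, independent of $n$ and $u$, with the following property.
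\begin{equation}\label{mono}
\parbox{0.82\textwidth}{Such a surface has area at least $a$ in the unit ball about any of its thick points at distance more than $1$ from $\vp_n(U)$.}
\end{equation}
Note that every level surface has a thick point, since its group is non-abelian.

\begin{lemma}\label{compact}
Fix a weight $u$, a number $A$ and a compact set $K\subset M_0$. Let $F_n\subset Q_n$ be embedded level surfaces meeting $\vp_n(K)$, which are stable $ug_n$-minimal surfaces as above, of area at most $A$. Then for large $n$ they lie in $\vp_n(K')$, where the compact set $K'$ depends only on $u$, $A$ and $K$. Moreover, $\vp_n^{-1}(F_n)$ converges smoothly, with multiplicity one, to a properly embedded level surface in $M_0$.
\end{lemma}

\begin{proof}
A path in $M_0$ that travels a large $d$-distance from $K$ contains more than $A/a$ thick points, all at distance more than $3$ from $U$ and from each other. So \eqref{mono} gives $K'$.

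Schoen's estimate, applied in the double, and the area bound give smooth convergence. The limit $F$ is embedded by the maximum principle, and $\vp_n^{-1}(F_n)$ projects to it as a finite covering. The map $\pi_1(F)\to\Pi$ induced by $\vp_n$ is injective on the finite index subgroup $\pi_1(F_n)$. It is therefore injective, as $\pi_1(F)$ is torsion-free. By \eqref{maln} the index is one.
\end{proof}

\subsection{Walls}

\begin{prop}\label{walls}
There are block decompositions of the $Q_n$ whose glued faces converge smoothly, with multiplicity one, to a locally finite family of disjoint level surfaces in $M_0$, called \emph{walls}. They have the following properties.
\begin{enumerate}[\rm (W1)]
\item One wall $F_0$ is closed and separates $M$.
\item Only finitely many walls have all their boundary on a given finite set of cusps.
\item If a curve in a wall $F\ne F_0$ is homotopic in $M$ into a cusp, then $F_0$ separates $F$ from that cusp.
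\item The injectivity radius of $N_n$ along the glued faces is bounded above, independently of $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U$ be the $1$-neighbourhood of $f(\Sg)$. Take a weight $u$ so small on $f(\Sg)$ that $\vp_n\circ f$ has $ug_n$-area less than $a$ for large $n$. Let $F_{0,n}\subset\bar N_n$ be a least area surface homotopic to a fibre. It is embedded by (Q2). By \eqref{mono} its thick points lie within distance $1$ of $\vp_n(U)$. As it is connected, all its points do, and so it misses $T_n$.

Let $Q_n^+$ be $\bar N_n$ minus the interiors of the tubes of $T_n$ lying above $F_{0,n}$. In $Q_n^+$ the surface $F_{0,n}$ has least area and is parallel to the bottom boundary. Decompose $Q_n^+$ by Lemma \ref{link}, and replace the glued faces by least area representatives for $ug_n$. By (Q2) these are embedded and disjoint from one another and from $F_{0,n}$. They lie above $F_{0,n}$, because their boundaries do. By (Q3) they cut the part of $Q_n$ above $F_{0,n}$ into blocks as in Lemma \ref{link}. By Lemma \ref{area} their areas are at most a constant $A\geq a$. Do the same below $F_{0,n}$, and let the lower blocks precede the upper ones. This gives a block decomposition of $Q_n$.

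By Lemma \ref{link}(a), each subsurface of $\Sg$ occurs as a glued face at most once on each side of $F_{0,n}$. So no two glued faces are parallel. Moreover, the number of glued faces with all their boundary on $k$ given tubes is bounded in terms of $k$ and $\Sg$.

For compact $K$, the glued faces meeting $\vp_n(K)$ lie in $\vp_n(K')$ by Lemma \ref{compact}. This set meets boundedly many tubes, so these faces are boundedly many, and they converge. Two limits are disjoint or equal, by the maximum principle. Distinct faces cannot have equal limits, since they would then be parallel. Letting $K$ grow, we obtain the walls, and the same count gives (W2).

The limit $F_0$ of $F_{0,n}$ separates $M$, because $F_{0,n}$ separates $N_n$. A homotopy violating (W3), say above $F_0$, could be retracted into $M_0$ and carried into $Q_n^+$, contrary to Lemma \ref{link}(b).

Finally, a point of very large injectivity radius is far from $T_n$ and $\vp_n(U)$. It is thus the centre of a large embedded ball on which $ug_n$ is hyperbolic. By monotonicity a face through it would have area more than $A$. This gives (W4).
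\end{proof}

On any compact set, and for almost all $n$, we may now assume after a small isotopy that $\vp_n$ matches the walls exactly with the glued faces.

\begin{lemma}\label{dense}
There is a constant $D$ with the following property. If $x\in C\cap M_0$ is at $d$-distance more than $D$ from all walls, then the $d$-ball of radius $D$ about $x$ contains a properly embedded level surface.
\end{lemma}

\begin{proof}
Moving $x$ within $C$ and its Margulis tube, we may assume that it is thick. By (Q4) and (Q5) there are pleated homotopy equivalences $\Sg\to N_n$ sending base points uniformly close to $\vp_n(x)$. These base points are $2\eta$-thick for a uniform $\eta<\ve$. Let $h:Y\to M$ be the pointed limit, and let $H\subset Y$ be the surface of Lemma \ref{diam} containing the base point. It embeds in the approximating surfaces with essential boundary. So $h'=q\circ h|H$ is level, and its image is within a uniform $d$-distance of $x$.

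If $D$ is large, then $h'$ misses the walls, so $\vp_n\circ h'$ maps into a block. By Lemma \ref{cut}(a) it is homotopic to an embedding. Take a new weight $u$, equal to $1$ outside the $1$-neighbourhood of $h'(H)$, for which $\vp_n\circ h'$ has area less than $a$. By (Q2) and \eqref{mono}, its least area representative in $Q_n$ is embedded and has all its thick points within distance $3$ of $\vp_n(h'(H))$. By Lemma \ref{compact} these representatives converge to the required surface.
\end{proof}

\subsection{The regions between the walls}

Only finitely many walls meet $S_0$. By (W2), only finitely many lie in the product $S_0\times[0,\infty)$ of \eqref{core}. Choose $t$ so that $S_0\times[t,\infty)$ misses all walls, and put
\[
S=S_0\times\{t\},\qquad M_1=M_0\sm\bigl(S_0\times(t,\infty)\bigr).
\]
Then $M_1\sm C$ is relatively compact, and $M^\natural\cong M_1\sm\partial M_0$. A \emph{region} is a component of $M_1$ cut along the walls.

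\begin{lemma}\label{ends}
A region $R$ has finitely many ends. Each has a neighbourhood $H\times[0,\infty)$ meeting $\partial M_0$ in $\partial H\times[0,\infty)$, where $H$ is a level surface and not a pair of pants.
\end{lemma}

\begin{proof}
For almost all $n$, the map $\vp_n$ sends a given compact subset of $R$ into a single block $B_n$. Blocks of $Q_n$ have boundedly many faces, so the frontier of $R$ in $M_0$ is compact. Hence Lemma \ref{dense} applies at all points of $R$ outside a compact set, and gives surfaces inside $R$.

Fix an end, and take disjoint such surfaces $H_1,H_2,\dots$ tending to it. Each separates $R$, because its image separates $B_n$. By Lemma \ref{cut}(c), we can pass to a subsequence in which any two have parallel images in $B_n$ for almost all $n$. We may also assume that $H_{k+1}$ lies on the side of $H_k$ containing the end. Let $R_k$ be the closed part of $R$ between $H_k$ and $H_{k+1}$, and let $\tau\subset R_k$ be an arc joining them.

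We claim that $R_k$ is compact. Otherwise Lemma \ref{dense} gives a level surface in $R_k$ missing $H_k\cup H_{k+1}\cup\tau$. For almost all $n$, its image lies in the product between $\vp_n(H_k)$ and $\vp_n(H_{k+1})$. By Lemma \ref{cut}(b),(c) it is parallel to these two surfaces and separates them. So it meets $\vp_n(\tau)$, which is absurd.

Now $\vp_n(R_k)$ is open and closed in that product, so $R_k\cong H_k\times I$. The $R_k$ form a locally finite family, since the $H_k$ do. Their union is therefore a whole side of $H_1$, and it is homeomorphic to $H_1\times[0,\infty)$. Thus every end is isolated. The space of ends is compact, so it is finite.

If $H_1$ were a pair of pants, its group would be Fuchsian, because its boundary loops are parabolic. The end, with the adjacent parts of the cusps, would lift homeomorphically to a neighbourhood of a flaring end of the Fuchsian manifold. It would then contain an embedded half-space, and so thick points arbitrarily far from $C$. But $M_1\sm C$ is relatively compact.
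\end{proof}

\begin{prop}\label{decomp}
There is a block complex $E\subset M_0$ with $E^\circ\cong M^\natural$ which has a projection on all its blocks. Its glued faces are the walls, its peripheral faces are the components of $S$, and its annuli lie in $\partial M_0$. No missing face is a pair of pants.
\end{prop}

\begin{proof}
Obtain $E$ from $M_1$ by removing from each region disjoint neighbourhoods $H\times(0,\infty)$ of its ends, as in Lemma \ref{ends}. Label the surfaces $H\times\{0\}$ missing, and the components of $S$ peripheral. The walls cut $E$ into compact pieces. Deleting $\partial M_0$ and the missing surfaces from $E$ gives a manifold homeomorphic to $M_1\sm\partial M_0\cong M^\natural$.

Let $\cv$ be a finite set of pieces. For almost all $n$, cut $Q_n$ further along the images of their missing and peripheral surfaces. By Lemma \ref{cut}(b) the result is a block decomposition, and the images of the pieces in $\cv$ are among its blocks.

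We claim that the block on the outer side of such a peripheral surface $\vp_n(S')$ is the first or the last block. In the corresponding component of $S_0$, take a point $x$ interior to the thick part. Let $\sigma_n$ be the outward normal ray to $C_n$ from the point of $\partial C_n$ nearest to $\vp_n(x)$. The nearest point retraction to $C_n$ contracts by a factor $\cosh s$ at distance $s$. So $\sigma_n$ stays thick, and the injectivity radius at $\sigma_n(s)$ tends to infinity with $s$, uniformly in $n$. By (W4), for a large fixed $s$ the ray $\sigma_n[s,\infty)$ misses all glued faces, including the finitely many new ones. The limit of the rays $\sigma_n$ exits the product end beyond $S'$, which contains no walls. So $\sigma_n(s)$ lies in the outer block. That block therefore reaches $\partial\bar N_n$, which proves the claim.

Carry out this construction in $Q_n$ with sets $\cv_n$ chosen so that each piece belongs to $\cv_n$ for almost all $n$. Order the pieces, and label their faces top or bottom, as they are ordered and labelled for almost all $n$. This makes $E$ a block complex. The surface $W_B$ does not depend on $n$, since it can be identified with the union of the top faces of $B$ and the annuli joining them.

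On any finite set of blocks, $\vp_n$ followed by $N_n\simeq\Sg$ is a projection for almost all $n$. The disjointness condition is inherited from $Q_n$, directly for glued faces and by the claim for peripheral ones. Now apply Proposition \ref{section}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S4}

Take $E$ and its projection $p$ from Proposition \ref{decomp}, and choose the intervals so that $1/2\in J_{F_0}$. Let $L\cong E^\circ\cong M^\natural$ be the union of the cells, and put $\cx=(\Sg\times I)\sm L$. By Lemma \ref{cells}, $\cx$ is closed and the first assertion of (ii) holds. Since $p(F_0)=\Sg$, so does (i). We regard homotopies in $L$ as homotopies in $E^\circ\subset M$.

\begin{lemma}\label{finite}
Only finitely many walls contain a curve homotopic in $M$ to a given loop $\gamma$.
\end{lemma}

\begin{proof}
Let $F\neq F_0$ be such a wall, and let $P$ be a cusp meeting $\partial F$. Cut $F$ along a maximal multicurve $\mu$ of curves which are parabolic in $M$. Let $Y$ be a component containing a circle of $\partial F\cap P$, and represent its interior by a pleated map $h$. By maximality of $\mu$, no compact thin component is mapped into a cusp. So Lemma \ref{diam}, with $\eta=\ve/2$, gives a connected set $q(h(H))$ of uniformly bounded $d$-diameter, which meets every cusp to which a boundary circle of $Y$ is homotopic.

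If $\mu\ne\eset$, then by (W3) these cusps lie on both sides of $F_0$, so the set meets $F_0$. If $\mu=\eset$, then $\gamma$ is homotopic to a closed geodesic $\gamma^*$. We choose $h$ to realize it, and the set meets $q(\gamma^*)$. In both cases $P$ is within a bounded $d$-distance of a compact set independent of $F$. So there are finitely many possibilities for $P$, and (W2) applies.
\end{proof}

\begin{lemma}\label{start}
Let $Y\subset X_y$ be a g-loop or a connected open g-subsurface, and suppose that $Y\times(y,z)\subset L$ for some $z>y$. Then there is a block $B$ with $s_B=y$ and $Y\subset p(B)$.
\end{lemma}

\begin{proof}
If $Y\times(y,z)$ meets the cell of $b$, then $Y\subset p(b)$ by connectedness. We first show that this happens for only finitely many walls. For a g-loop, this is Lemma \ref{finite}. Otherwise choose an open geodesic pair of pants $Y'\subset Y$. By Lemma \ref{finite}, only finitely many of these walls contain a boundary loop of $Y'$ as a non-peripheral curve. The others all project to $Y'$ and are homotopic to one another. They thus meet the same cusps, and are finite in number by (W2).

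A line $\{x\}\times(y,z)\subset L$ can leave the cell of a block only through the cell of one of its faces, and there are finitely many peripheral faces. So $Y\times(y,z)$ meets finitely many cells. One of them, that of $b$ say, contains $Y\times(y,y+\delta)$ for some $\delta>0$. Since $Y\subset X_y$, we have $y\notin J_b$. The intervals of faces are closed, so $b$ is a block with $s_b=y$.
\end{proof}

For a block $B$, let $Z_B$ be $p(B)$ minus the closures of the sets $p(F)$, where $F$ runs over the retained bottom faces of $B$.

\begin{lemma}\label{fronts}
If $y=s_B$ for a block $B$, then $Z_y^+=Z_B$. Otherwise $Z_y^+=\eset$.
\end{lemma}

\begin{proof}
Each component of $V_{s_B}$ is a bottom face of $B$ or passes $B$, so $Z_B\subset X_{s_B}$. The set $Z_B$ is an open g-subsurface. It misses $\Lambda^+_{s_B}$, because $p(B)\times J_B\subset L$.

Conversely, let $Y$ be a connected open g-subsurface in $X_y\sm\Lambda_y^+$. Remove collars of its ends to get a compact core $Y_0$. By compactness, $Y_0\subset L_z$ for all $z>y$ close to $y$. The frontier of $L_z$ consists of g-loops, and every g-loop meeting $Y$ meets $Y_0$. So $Y\subset L_z$ for these $z$. By Lemma \ref{start}, $y=s_B$ and $Y\subset p(B)$ for some block $B$. As $Y$ is open and misses $L_y$, it lies in $Z_B$.
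\end{proof}

Lemmas \ref{start} and \ref{fronts} have mirror images, with $t_B$, top faces and $Z_y^-$.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{fronts}, each component of $Z_y^\pm$ contains $p(F)$ for a missing face $F$. Since $F$ is not a pair of pants, neither is the component. This completes (ii).

Let $l,l',y,z$ be as in (iii). The two g-loops are homotopic in $\Sg$, so $l=l'$. For $y<t<z$, transversality applied to the annulus shows that $l$ is homotopic into $L_t$. Hence $l$ lies either in $L_t$ or in its frontier, and in the latter case $l\subset X_t\sm Z_t^\pm$.

Suppose that $l\subset L_t$ for some such $t$. Let $(y',z')\subset(y,z)$ be the maximal interval about $t$ with $l\times(y',z')\subset L$. By the previous paragraph and the definition of $\lambda^\pm$,
\[
l\subset X_{y'}\sm Z_{y'}^+\qquad\text{and}\qquad l\subset X_{z'}\sm Z_{z'}^- .
\]
By Lemma \ref{start}, $l\subset p(B)$ for a block $B$ with $s_B=y'$. By Lemma \ref{fronts}, $l$ lies in the frontier of $p(F)$ for a retained bottom face $F$ of $B$. Thus $l$ represents a curve of $\alpha_B$. In the same way it represents a curve of $\beta_{B'}$, for a block $B'$ with $t_{B'}=z'$.

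The corresponding annuli of $B$ and $B'$ lie in $\partial M_0$, and their cores are homotopic in $M$. So they lie on the same cusp $P$. Hence $B$, $B'$ and $P$ are on the same side of $F_0$, and so is all of $l\times(y',z')$. By (W3) this annulus meets the cell of no wall. It meets no peripheral cell either, since such a cell extends to height $0$ or $1$ while both boundary loops of the annulus lie in $\cx$. Therefore $B=B'$, and $\alpha_B$ and $\beta_B$ have a common curve. This contradicts \eqref{cross}. So $l\times[y,z]\subset\cx$, which proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ag} I. Agol, Volume change under drilling, Geom. Topol. 6 (2002), 905--916.

\bibitem{bs} I. Biringer and J. Souto, A finiteness theorem for hyperbolic 3-manifolds, J. London Math. Soc. 84 (2011), 227--242.

\bibitem{bow} B. Bowditch, Systems of bands in hyperbolic 3-manifolds, Pacific J. Math. 232 (2007), 1--42.

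\bibitem{br} J. Brock, Iteration of mapping classes and limits of hyperbolic 3-manifolds, Invent. Math. 143 (2001), 523--570.

\bibitem{bcm} J. Brock, R. Canary and Y. Minsky, The classification of Kleinian surface groups, II: The Ending Lamination Conjecture, Ann. of Math. 176 (2012), 1--149.

\bibitem{ceg} R. Canary, D. Epstein and P. Green, Notes on notes of Thurston, in: Analytical and geometric aspects of hyperbolic space, London Math. Soc. Lecture Note Ser. 111, 1987, 3--92.

\bibitem{cm} T. Colding and W. Minicozzi, A course in minimal surfaces, Grad. Stud. Math. 121, Amer. Math. Soc., 2011.

\bibitem{em} D. Epstein and A. Marden, Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces, in: London Math. Soc. Lecture Note Ser. 111, 1987, 113--253.

\bibitem{fhs} M. Freedman, J. Hass and P. Scott, Least area incompressible surfaces in 3-manifolds, Invent. Math. 71 (1983), 609--642.

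\bibitem{jm} T. J{\o}rgensen and A. Marden, Algebraic and geometric convergence of Kleinian groups, Math. Scand. 66 (1990), 47--72.

\bibitem{kt} S. Kerckhoff and W. Thurston, Non-continuity of the action of the modular group at Bers' boundary of Teichm\"uller space, Invent. Math. 100 (1990), 25--47.

\bibitem{ma} A. Marden, Outer circles, Cambridge Univ. Press, 2007.

\bibitem{mi} Y. Minsky, The classification of Kleinian surface groups, I: Models and bounds, Ann. of Math. 171 (2010), 1--107.

\bibitem{mo} L. Mosher, Stable Teichm\"uller quasigeodesics and ending laminations, Geom. Topol. 7 (2003), 33--90.

\bibitem{os} K. Ohshika and T. Soma, Geometry and topology of geometric limits I, arXiv:1002.4266.

\bibitem{ot} J.-P. Otal, Les g\'eod\'esiques ferm\'ees d'une vari\'et\'e hyperbolique en tant que n{\oe}uds, in: Kleinian groups and hyperbolic 3-manifolds, London Math. Soc. Lecture Note Ser. 299, 2003, 95--104.

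\bibitem{sc} R. Schoen, Estimates for stable minimal surfaces in three-dimensional manifolds, in: Seminar on minimal submanifolds, Ann. of Math. Stud. 103, 1983, 111--126.

\bibitem{so} T. Soma, Geometric limits of quasi-Fuchsian groups, arXiv:math/0702725.

\bibitem{so2} T. Soma, Geometric approach to Ending Lamination Conjecture, arXiv:0801.4236.

\bibitem{th} W. Thurston, The geometry and topology of 3-manifolds, lecture notes, Princeton University, 1978--80.

\bibitem{wa} F. Waldhausen, On irreducible 3-manifolds which are sufficiently large, Ann. of Math. 87 (1968), 56--88.

\end{thebibliography}
\end{document}
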